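\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Yd}{{\mathcal Y^d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tH}{\widetilde H}
\newcommand{\tm}{\widetilde m}
\newcommand{\oH}{\overline H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
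\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Homogenization of the agents' trajectories]{Homogenization of the agents' trajectories\\ in a stationary mean-field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a homogenized mean-field game describes the individual agents, and not only their density. We consider the first-order stationary game with a logarithmic coupling, a quadratic Hamiltonian, and a rapidly oscillating potential. In periodic media the answer is negative: in dimension three, for an open set of data, a positive fraction of the agents does not move in the homogenized direction. Our main result is that, in every dimension $d\geq3$, an arbitrarily small i.i.d.\ perturbation of any smooth periodic potential makes the equilibrium flow ergodic. Consequently, in the limit, the agents follow the characteristics of the homogenized game. The potential need not be small or separable, and the dynamics has no noise. The proof uses changes of the medium that reconnect the trajectories inside a small box and, to first order, are invisible outside it.
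\end{abstract}

\maketitle

\section{Introduction}

A mean-field game (MFG) \cite{LL,HMC} describes a continuum of agents, each solving a control problem whose cost depends on the distribution of the others. An equilibrium can be recorded in two ways. The first is a pair of functions, the value function and the density, that solve a system of partial differential equations. The second is a probability measure on paths, which says what each agent does. This paper concerns the limit of both objects when the agents move through a medium with a fine structure.

Our medium is periodic with independent random defects. Throughout, $d\geq3$. Fix $\delta\geq0$, $r>d+10$, and $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Zz^d}\chi(y-n)^2=1$. For $\iota=(n,k)\in\Zz^d\times\Zz^d$, set
\[
\phi_\iota(y)=\delta(1+|k|)^{-r}\chi(y-n)\cas(\pi k\cdot(y-n)),\qquad \cas=\cos+\sin .
\]
Let $\rho$ be a probability density that is Lipschitz on $\Rr$ and vanishes outside $[-1,1]$. Let $\Pp$ be the law, on $\Omega=[-1,1]^{\Zz^d\times\Zz^d}$, of independent variables $\omega_\iota$ with density $\rho$, and define
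\[
W(y,\omega)=\sum_\iota\omega_\iota\phi_\iota(y).
\]
Thus, each cell carries an independent random Fourier series, and $\|W\|_{C^{10}}\leq C\delta$. To place this field on a torus, we let $\omega^N$ be the sequence that is $N\Zz^d$-periodic in $n$ and agrees with $\omega$ for $n\in[-N/2,N/2)^d$. The game is the following.

\begin{problem}\label{P1}
Let $P\in\Rr^d$, and let $V:\Tt^d\times\Rr^d\to\Rr$ be smooth and $\Zz^d$-periodic in the second variable. For $\epsilon=1/N$, set $V_\epsilon(x)=V(x,\frac x\epsilon)+W(\frac x\epsilon,\omega^N)$. Find $u_\epsilon\in C^2(\Tt^d)$, $m_\epsilon>0$, and $\oH_\epsilon\in\Rr$ such that
\[
\begin{cases}
\frac12|P+\nabla u_\epsilon|^2+V_\epsilon=\ln m_\epsilon+\oH_\epsilon&\text{in }\Tt^d,\\
-\div\big(m_\epsilon(P+\nabla u_\epsilon)\big)=0&\text{in }\Tt^d,\\
\int_{\Tt^d}u_\epsilon\,dx=0,\quad\int_{\Tt^d}m_\epsilon\,dx=1.
\end{cases}
\]
\end{problem}

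In this game, an agent pays $\frac12|\dot X|^2+P\cdot\dot X-V_\epsilon(X)+\ln m_\epsilon(X)$ per unit time, and its optimal trajectory solves
\begin{equation}\label{agents}
\dot X_t=-\big(P+\nabla u_\epsilon(X_t)\big).
\end{equation}
We denote by $\Pi_\epsilon$ the law, on $C([0,\infty);\Tt^d)$, of the solution of \eqref{agents} when $X_0$ has density $m_\epsilon$. This is the equilibrium measure on paths. All its time marginals equal $m_\epsilon$.

For $\delta=0$, Problem~\ref{P1} is the game of Ferreira, Gomes, and Yang \cite{FGY}, which is based on Evans' approach to weak KAM theory \cite{Ev}. They identified the two-scale limit of $(\nabla u_\epsilon,m_\epsilon)$ when $V$ is separable, that is, $V=\sum_iV_i(x,y_i)$. Periodic games with small viscosity were studied in \cite{CDM,CCCM,LS}, and the program announced in \cite{LS} includes random media. A recurring question in those works is whether the limit system is again a game. There, this means that the effective drift is the gradient of the effective Hamiltonian. However, the effective drift is an average over the population. To interpret the limit as a game played by the original agents, one must know that each of them actually travels with that drift. For separable potentials, the microscopic flow is a product of one-dimensional flows, and the issue does not arise. In general, it is a problem of ergodic theory, which convergence of $(u_\epsilon,m_\epsilon)$ does not settle.

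For prescribed periodic velocity fields, the link between homogenization of transport and the long-time behavior of the flow is well understood; see \cite{HX,BH1,BH2}. For random fields, the classical results use weak disorder \cite{KP}, molecular diffusion \cite{KK}, or Markovian dependence on time \cite{KPS}. None of these is available here. The velocity in \eqref{agents} is steady, its fluctuations are not small, and it depends on the whole medium through a nonlinear elliptic equation. Even for the linear analogue, Darcy flow with a scalar conductivity, it has been argued that the streamlines are strongly constrained \cite{LDBL}.

To state our results, we need the limit problems. Let $(\tau_n\omega)_{(n',k)}=\omega_{(n'+n,k)}$. A random field $f$ is \emph{stationary} if $f(y+n,\omega)=f(y,\tau_n\omega)$ for all $n\in\Zz^d$. Its mean is $\av f=\mathbb E\int_\Yd f\,dy$, where $\Yd=[0,1)^d$.

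\begin{problem}[Cell problem]\label{P2}
Given $x\in\Tt^d$ and $\Lambda\in\Rr^d$, find a stationary curl-free field $p$ of class $C^1$ in $y$, a stationary $\tm>0$, and $\tH=\tH(x,\Lambda)\in\Rr$ such that, almost surely,
\[
\begin{cases}
\frac12|p|^2+V(x,y)+W(y,\omega)=\ln\tm+\tH&\text{in }\Rr^d,\\
-\div_y(\tm p)=0&\text{in }\Rr^d,\\
\av p=\Lambda,\quad\av\tm=1,\quad\av{\tm|p|^2}<\infty .
\end{cases}
\]
\end{problem}

\begin{problem}[Homogenized problem]\label{P3}
Find $u_0\in W^{1,2}(\Tt^d)$, $m_0>0$, and $\oH\in\Rr$ such that, with $b_0=D_\Lambda\tH(x,P+\nabla u_0)$,
\[
\begin{cases}
\tH(x,P+\nabla u_0)=\ln m_0+\oH&\text{a.e. in }\Tt^d,\\
-\div(m_0b_0)=0&\text{in }\mathcal D'(\Tt^d),\\
\int u_0\,dx=0,\quad\int m_0\,dx=1,\quad\int m_0|P+\nabla u_0|^2dx<\infty .
\end{cases}
\]
\end{problem}

These problems are uniquely solvable, and $\tH$ is differentiable in $\Lambda$ (Corollary~\ref{cell}). The agents of the homogenized game follow its characteristics,
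\begin{equation}\label{char}
\dot X_t=-b_0(X_t).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq3$ and $\delta>0$.
\begin{enumerate}
\item[(i)] Let $(p,\tm,\tH)$ solve Problem~\ref{P2} with $\Lambda\neq0$, and let $Y_s$ be the flow of $p(\cdot,\omega)$. This flow is ergodic: for every stationary $f$ with $\av{\tm|f|}<\infty$,
\[
\lim_{T\to\infty}\frac1T\int_0^Tf(Y_{-s}(y),\omega)\,ds=\av{\tm f}\qquad\text{for a.e. }(y,\omega).
\]
In particular, $Y_{-T}(y)/T\to-D_\Lambda\tH(x,\Lambda)$ for a.e.\ $(y,\omega)$.
\item[(ii)] The following holds almost surely as $\epsilon\to0$. We have $u_\epsilon\to u_0$ uniformly, $m_\epsilon\rightharpoonup m_0$ in $L^1(\Tt^d)$, and $\oH_\epsilon\to\oH$. The family $(\Pi_\epsilon)_\epsilon$ is tight, and each of its limit points has time marginals $m_0$ and is concentrated on absolutely continuous solutions of \eqref{char}. If $V$ does not depend on $x$, then $\Pi_\epsilon$ converges to the law of $t\mapsto X_0-tD_\Lambda\tH(P)$ with $X_0$ uniformly distributed.
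\end{enumerate}
\end{theorem}

The assumption $\delta>0$ cannot be dropped, even for generic periodic data.

\begin{theorem}\label{periodic}
Let $d=3$ and $\delta=0$. There is a nonempty open set of pairs $(V,P)\in C^\infty(\Tt^3)\times\Rr^3$, with $V=V(y)$, for which $b_0$ is a constant vector that is not parallel to $e_1$, whereas a positive fraction of the agents, independent of $\epsilon$, stays forever within distance $C\epsilon$ of a line parallel to $e_1$. Hence, no limit point of $(\Pi_\epsilon)_\epsilon$ is concentrated on solutions of \eqref{char}.
\end{theorem}

\begin{remark}
The defects change $\tH$ by only $O(\delta)$. For the data in Theorem~\ref{periodic}, they nevertheless change the limit trajectories by an amount of order one, however small $\delta>0$ is.
\end{remark}

\begin{remark}
We do not treat $d=2$, where the stream function prevents the reconnection of trajectories on which our proof is based. When $V$ depends on $x$, we do not claim that \eqref{char} has a unique flow, which is why (ii) refers to limit points. The convergence of $(u_\epsilon,m_\epsilon,\oH_\epsilon)$ holds for all $\delta\geq0$ and relies on known ideas: Young measures on microscopic patterns \cite{AM}, stochastic two-scale convergence \cite{BMW}, and compensated compactness \cite{JKO}. See also \cite{DG} for the homogenization of functionals with such growth. The new content of Theorem~\ref{main} is (i) and the statement on $\Pi_\epsilon$.
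\end{remark}

In Section~\ref{S2}, we explain the argument informally. Section~\ref{S3} contains two elementary lemmas. In Section~\ref{S4}, we prove bounds, identify the two-scale limit, and solve Problems~\ref{P2} and \ref{P3}. Theorem~\ref{periodic} is proved in Section~\ref{S5}. The core of the paper is Section~\ref{S6}, where we prove that the cell flow is ergodic. We complete the proof of Theorem~\ref{main} in Section~\ref{S7}.

\begin{notation}
Given a potential $U$ and a vector field $p$, we write
\[
\theta=\tfrac12|p|^2+U,\qquad\mu=e^\theta,\qquad j=\cA(p,U)=\mu p,\qquad A=\mu(I+p\otimes p).
\]
Thus, $\mu$ is the unnormalized density, and the derivative of $\cA$ in the direction $(\nabla\varphi,h)$ is $A\nabla\varphi+hj$. We denote by $B_R$ the ball of radius $R$ centered at $0$, and set $Q_\varrho=(-\varrho,\varrho)^d$. The space $\Omega$ has the product topology. The space $\mathcal X$ consists of the curl-free $C^9$ vector fields on $\Rr^d$, with $C^9$ convergence on compact sets. A \emph{streamline} is an orbit of the flow $Y_s$ of $p$. The constant $C$ may change from line to line.
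\end{notation}

\section{Asymptotic expansions}\label{S2}

This section is formal and is not used in the proofs. The usual two-scale expansion gives $P+\nabla u_\epsilon(x)\approx p(x/\epsilon)$, where $p$ solves the cell problem with $\Lambda=P+\nabla u_0(x)$. On time scales $\epsilon\ll t\ll1$, the mean velocity of an agent is therefore a time average of $-p$ along a streamline. The homogenized velocity, $-D_\Lambda\tH=-\av{\tm p}$, is a space average. We must show that the two agree.

Independence of the defects does not help directly. Changing one defect changes $p$ everywhere, and the resulting error may grow exponentially along a streamline. Instead, we look for compactly supported $\varphi$ and $h$ with
\begin{equation}\label{invisible}
\div(A\nabla\varphi+hj)=0.
\end{equation}
To first order, changing the potential by $h$ then changes $p$ by $\nabla\varphi$. Such a perturbation is invisible from outside, like a neutral inclusion in a composite \cite{Mi}. Yet it may connect the past of one streamline to the future of another. Time averages can be computed from either the past or the future, so they must agree on these two streamlines. This is a version of Hopf's argument \cite{Ho}. We make it rigorous by integrating by parts in $\omega$, in the spirit of Hairer and Mattingly \cite{HM}.

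There are two difficulties. First, if $p$ is constant, the solutions of \eqref{invisible} do not reconnect streamlines at all. We must therefore show that the random flow is nowhere degenerate. Second, the direct construction gives an $h$ that is rougher than the medium, whereas integration by parts in $\omega$ requires an $h$ that is smoother than the medium.

\section{Stationary fields}\label{S3}

We use the ergodic theorem in the following form \cite[Chapter~7]{JKO}: if $f$ is stationary and $\av{|f|}<\infty$, then, almost surely, $f(R\,\cdot)\rightharpoonup\av f$ in $L^1_{\rm loc}$ as $R\to\infty$.

The function $\Psi(j)=|j|\sqrt{\ln(e+|j|)}$ is convex. Considering separately the cases $|p|\leq2\sqrt{\ln(e+|j|)}$ and $|j|\leq e^{|p|^2/4}$, we see that
\begin{equation}\label{young}
|j||p|\leq C\big(\Psi(j)+e^{|p|^2/2}\big)\qquad\text{for all }j,p\in\Rr^d.
\end{equation}
Moreover, for bounded $U$,
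\begin{equation}\label{mono}
\Psi(\cA(p,U))\leq C\mu(1+|p|^2),\qquad(\cA(p,U)-\cA(p',U))\cdot(p-p')\geq e^U|p-p'|^2 .
\end{equation}

\begin{lemma}\label{divcurl}
Let $p$ be curl-free and $j$ be divergence-free in the sense of distributions.
\begin{enumerate}
\item[(a)] If they are defined on $\Tt^d$ and $\Psi(j)+e^{|p|^2/2}\in L^1$, then $\int j\cdot p=\int j\cdot\int p$.
\item[(b)] If they are stationary and $\av{\Psi(j)+e^{|p|^2/2}}<\infty$, then $\av{j\cdot p}=\av j\cdot\av p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_\ell$ be mollifiers. By \eqref{young} and Jensen's inequality, $|j||\eta_\ell*p|\leq C(\Psi(j)+\eta_\ell*e^{|p|^2/2})$. Hence, $j\cdot(\eta_\ell*p)\to j\cdot p$ in $L^1_{\rm loc}$, which proves (a). For (b), write $p(Ry)-\av p=\nabla w_R(y)$ with $w_R(0)=0$. Almost surely, $\nabla w_R\rightharpoonup0$ in $L^q_{\rm loc}$ for $q>d$, so $w_R\to0$ locally uniformly. For $\zeta\in C_c^\infty$, the same mollification gives
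\[
\int\zeta\,j(Ry)\cdot\nabla w_R\,dy=-\int w_R\,j(Ry)\cdot\nabla\zeta\,dy\to0.
\]
By the ergodic theorem, the left-hand side tends to $(\av{j\cdot p}-\av j\cdot\av p)\int\zeta$.
\end{proof}

The next lemma says that every smooth local change of the potential can be produced by changing the coefficients $\omega_\iota$.

\begin{lemma}\label{expansion}
Let $\delta>0$, and let $s\geq r+d+1$ be an integer. There are linear functionals $c_\iota$ such that every $h\in C_c^\infty(\Rr^d)$ satisfies $h=\sum_\iota c_\iota(h)\phi_\iota$, with convergence in $C^{10}$, and
\[
|c_{(n,k)}(h)|\leq C(1+|k|)^{-d-1}\|h\|_{C^s}.
\]
Moreover, $c_{(n,k)}(h)=0$ if $h$ vanishes on $n+Q_1$.
\end{lemma}

\begin{proof}
The functions $\cas(\pi k\cdot y)$ form an orthogonal basis of $L^2(Q_1)$. Expand $\chi(y)h(y+n)$ in this basis, and use $h=\sum_n\chi(\cdot-n)^2h$. The bound follows from $s$ integrations by parts.
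\end{proof}

\section{Bounds and two-scale limits for Problem \ref{P1}}\label{S4}

In this section, $\delta\geq0$. We begin with a local form of the Moser iteration used in \cite{Ev,FGY}.

\begin{proposition}\label{local}
Let $\|U\|_{C^{10}(B_2)}\leq M$, and let $p$ be a curl-free $C^1$ field with $\div\cA(p,U)=0$ in $B_2$. Then,
\[
\sup_{B_1}\mu\leq C\Big(1+\int_{B_2}\mu\Big)^C,\qquad C=C(d,M).
\]
Moreover, $\|p\|_{C^{9,1/2}(B_{1/2})}$ is bounded in terms of $d$, $M$, and $\int_{B_2}\mu$.
\end{proposition}

\begin{proof}
By Schauder's theory, $p\in C^{9,1/2}_{\rm loc}$. Differentiating the equation gives $\div(\mu(\theta_{y_i}p+\nabla p_i))=0$. We test with $p_i\eta^2\mu^{s-1}$, where $s\geq1$ and $\eta$ is a cutoff, and sum over $i$. Because $Dp\,p=\nabla\theta-\nabla U$, we get
\begin{multline*}
\int\eta^2\mu^s\big[s\nabla\theta\cdot(\nabla\theta-\nabla U)+(s-1)(p\cdot\nabla\theta)^2+|Dp|^2\big]\\
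=-2\int\eta\mu^s\big[(p\cdot\nabla\theta)p+\nabla\theta-\nabla U\big]\cdot\nabla\eta .
\end{multline*}
Let $\kappa=1/(2d)$. Since $1+|p|^4\leq C\mu^\kappa$, Cauchy's inequality yields
\[
\int\eta^2\mu^s|\nabla\theta|^2\leq C\int(\eta^2+|\nabla\eta|^2)\mu^{s+\kappa}.
\]
By Sobolev's inequality, with $\beta=d/(d-1)$ and $1\leq a<b<2$,
\[
\Big(\int_{B_a}\mu^{\beta s}\Big)^{1/\beta}\leq\frac{Cs^2}{(b-a)^2}\int_{B_b}\mu^{s+\kappa}.
\]
We iterate this estimate with $s_0=1$ and $s_{\ell+1}+\kappa=\beta s_\ell$, on balls that shrink geometrically from $B_b$ to $B_a$. As $\beta^{-\ell}s_\ell\to1-\kappa(d-1)$, we obtain
\[
\sup_{B_a}\mu^{1-\kappa(d-1)}\leq\frac{C}{(b-a)^C}\int_{B_b}\mu^{1+\kappa}\leq\frac C{(b-a)^C}\sup_{B_b}\mu^\kappa\int_{B_2}\mu .
\]
Because $\kappa<1-\kappa(d-1)$, Young's inequality and the standard absorption lemma \cite[Lemma~6.1]{Gi} give the first claim. The equation is then uniformly elliptic in $B_1$, and the second claim follows from the De Giorgi--Nash and Schauder estimates \cite{GT}.
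\end{proof}

\begin{proposition}\label{torus}
Let $U$ be a $C^{10}$ potential on a torus $\Rr^d/N\Zz^d$. There is a unique periodic curl-free $C^1$ field $p$ with average $P$ such that $\div\cA(p,U)=0$. It satisfies
\[
N^{-d}\int\mu\leq e^{|P|^2/2+\sup U},\qquad\int\mu|p|^2=P\cdot\int j\leq|P|^2\int\mu .
\]
In particular, Problem~\ref{P1} has a unique solution.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{mono}. By convexity, a solution minimizes $\int\mu$ among curl-free fields with average $P$, and comparison with $p\equiv P$ gives the first bound. The second follows by testing the equation with the potential of $p-P$ and using the Cauchy--Schwarz inequality. For smooth $U$, a smooth solution exists by \cite[Theorem~5.2]{Ev}. In general, we mollify $U$ and pass to the limit with Proposition~\ref{local}.
\end{proof}

Let $p_\epsilon=P+\nabla u_\epsilon$, $\mu_\epsilon=e^{\oH_\epsilon}m_\epsilon$, and $j_\epsilon=\mu_\epsilon p_\epsilon$. We record the microscopic patterns of $p_\epsilon$ in the probability measure
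\[
\bQ_\epsilon=\frac1{N^d}\sum_{n\in\Zz^d/N\Zz^d}\operatorname{Dirac}\big(\epsilon n,\ \tau_n\omega^N,\ p_\epsilon(\epsilon(n+\cdot))\big)\quad\text{on }\Tt^d\times\Omega\times\mathcal X.
\]
We call a measurable map $(x,\omega)\mapsto p(x,\cdot,\omega)\in\mathcal X$ a \emph{two-scale solution} if it is stationary for a.e.\ $x$ and, with $U=V+W$ and for some $u_0$ with zero average,
\begin{equation}\label{twoscale}
\div_yj=0,\qquad\av p=P+\nabla u_0,\qquad\div_x\av j=0,\qquad\int_{\Tt^d}\av{\mu(1+|p|^2)}\,dx<\infty .
\end{equation}

\begin{proposition}\label{limit}
There is exactly one two-scale solution $p$. Almost surely, $\bQ_\epsilon$ converges weakly to the law of $(x,\omega,p(x,\cdot,\omega))$ under $dx\otimes\Pp$, and $p_\epsilon$, $\mu_\epsilon$, $j_\epsilon$ converge weakly in $L^1(\Tt^d)$ to $\av p$, $\av\mu$, $\av j$.
\end{proposition}

\begin{proof}
If $p$ and $p'$ are two-scale solutions, both parts of Lemma~\ref{divcurl} give $\int\av{(j-j')\cdot(p-p')}\,dx=0$. Thus, $p=p'$ by \eqref{mono}.

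By the law of large numbers, for a.e.\ realization of the medium, the marginal of $\bQ_\epsilon$ on $\Tt^d\times\Omega$ converges to $dx\otimes\Pp$. Fix such a realization. Proposition~\ref{torus} bounds the $\bQ_\epsilon$-expectation of $\int_{B_R}\mu$ for each $R$. By Markov's inequality and Proposition~\ref{local}, the family $(\bQ_\epsilon)_\epsilon$ is tight. Let $\bQ$ be the limit along a subsequence. It is invariant under the maps $(x,\omega,p)\mapsto(x,\tau_n\omega,p(\cdot+n))$, and $\bQ$-a.s.\ $\div\cA(p,V(x,\cdot)+W(\cdot,\omega))=0$. By Fatou's lemma,
\begin{equation}\label{fatou}
\mathbb E_\bQ\int_\Yd j\cdot p\,dy\leq\liminf_{\epsilon\to0}\int_{\Tt^d}j_\epsilon\cdot p_\epsilon\,dx=\liminf_{\epsilon\to0}P\cdot\int_{\Tt^d}j_\epsilon\,dx<\infty .
\end{equation}
Let $\hat p$, $\hat\mu$, $\hat j$ be the conditional expectations of $p$, $\mu$, $j$ under $\bQ$ given $(x,\omega)$. They are stationary, $\hat p$ is curl-free, and $\hat j$ is divergence-free in $y$. For each $\eta>0$, we have
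\begin{equation}\label{ui}
|p|+\mu+|j|\leq\eta\,\mu|p|^2+C_\eta .
\end{equation}
This uniform integrability shows that $p_\epsilon$, $\mu_\epsilon$, $j_\epsilon$ converge weakly in $L^1$ to $\av{\hat p}$, $\av{\hat\mu}$, $\av{\hat j}$. Hence, $\av{\hat p}=P+\nabla u_0$ and $\div_x\av{\hat j}=0$. By \eqref{mono}, \eqref{fatou}, and Jensen's inequality, Lemma~\ref{divcurl} applies and gives
\[
\int_{\Tt^d}\av{\hat j\cdot\hat p}\,dx=\int_{\Tt^d}\av{\hat j}\cdot\av{\hat p}\,dx=P\cdot\int_{\Tt^d}\av{\hat j}\,dx\geq\mathbb E_\bQ\int_\Yd j\cdot p\,dy .
\]
Now, let $p$ and $p'$ be conditionally independent samples from $\bQ$ given $(x,\omega)$. Then,
\[
\mathbb E\int_\Yd(j-j')\cdot(p-p')\,dy=2\,\mathbb E_\bQ\int_\Yd j\cdot p\,dy-2\int_{\Tt^d}\av{\hat j\cdot\hat p}\,dx\leq0 .
\]
By \eqref{mono} and invariance, $p=p'$. Therefore, $p$ is a function of $(x,\omega)$, and this function is a two-scale solution. By uniqueness, the whole sequence converges.
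\end{proof}

\begin{corollary}\label{cell}
\begin{enumerate}
\item[(a)] Problem~\ref{P2} has a unique solution. Almost surely, $p\in\mathcal X$ and $\tm$ grows at most polynomially. In particular, the flow of $p$ is complete.
\item[(b)] Let $p^N$ be the $N\Zz^d$-periodic solution with average $\Lambda$ for the potential $V(x,\cdot)+W(\cdot,\omega^N)$. Then, $p^N\to p$ in $\mathcal X$, in probability.
\item[(c)] The function $e^{\tH(x,\cdot)}$ is convex and $C^1$, its gradient is injective, and $D_\Lambda\tH=\av{\tm p}$.
\item[(d)] Problem~\ref{P3} has a unique solution. Almost surely, $u_\epsilon\to u_0$ uniformly, $m_\epsilon\rightharpoonup m_0$ in $L^1$, and $\oH_\epsilon\to\oH$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Proposition~\ref{limit} with the slow variable of $V$ frozen and with $P=\Lambda$. By uniqueness, the two-scale solution is invariant under translations of $\Tt^d$. It thus solves Problem~\ref{P2}, with $e^{\tH}=\av\mu$. For two solutions with means $\Lambda$ and $\Lambda'$, Lemma~\ref{divcurl} gives
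\begin{equation}\label{strict}
(\av j-\av{j'})\cdot(\Lambda-\Lambda')=\av{(j-j')\cdot(p-p')}\geq c\av{|p-p'|^2}\geq c|\Lambda-\Lambda'|^2,
\end{equation}
which proves uniqueness. By the ergodic theorem, $\int_{B_R}\mu\leq C(\omega)R^d$ for $R\geq1$. Proposition~\ref{local} then gives polynomial growth of $\mu$, so that $|p(y)|\leq C(\omega)(1+|y|)$.

(b) The law of $\omega^N$ is invariant under each $\tau_n$. Hence, in the frozen problem, the law of $(\omega^N,p^N)$ is a marginal of $\mathbb E\bQ_\epsilon$. Since $\omega^N\to\omega$, the pair $(\omega,p^N)$ converges in law to $(\omega,p(\cdot,\omega))$. As the limit is carried by the graph of a function of $\omega$, this implies convergence in probability.

(c) Let $q$ be a stationary curl-free field with $\av{e^{|q|^2/2}}<\infty$. Convexity and Lemma~\ref{divcurl} give
\[
\av{e^{|q|^2/2+U}}\geq e^{\tH(x,\Lambda)}+\av j\cdot(\av q-\Lambda).
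\]
Thus, $p$ minimizes the left-hand side among fields with mean $\Lambda$. It follows that $\tH$ is Lipschitz in $x$, that $|\tH-|\Lambda|^2/2|\leq C$, and that $e^{\tH}$ is convex in $\Lambda$ with subgradient $\av j$. Take the competitor $(1-t)p+t\Lambda'$ for the mean $(1-t)\Lambda+t\Lambda'$, and let $t\downarrow0$. By monotone convergence of the difference quotients, the derivative of $e^{\tH}$ in the direction $\Lambda'-\Lambda$ is at most $\av j\cdot(\Lambda'-\Lambda)$. Hence, $e^{\tH}$ is differentiable, and so $C^1$, with gradient $\av j$. Injectivity follows from \eqref{strict}.

(d) For a.e.\ $x$, the two-scale solution solves Problem~\ref{P2} with $\Lambda=P+\nabla u_0(x)$. Set $e^{\oH}=\int\av\mu\,dx$ and $m_0=e^{-\oH}\av\mu$. Then, $m_0b_0=e^{-\oH}\av j$, and we obtain a solution of Problem~\ref{P3}. Its last condition follows from \eqref{twoscale}, Jensen's inequality, and $\av\mu\leq Ce^{|\Lambda|^2/2}$. The convergences follow from Proposition~\ref{limit}, because $u_\epsilon$ is bounded in $W^{1,q}$ for all $q<\infty$. Finally, $\av{\mu|p|^2}=\av j\cdot\Lambda$ implies $\av{\mu|p|^2}\leq|\Lambda|^2\av\mu$, and so $\Psi(\av j)\leq Ce^{\tH}(1+|\Lambda|^2)$. Therefore, Lemma~\ref{divcurl}(a) applies to any two solutions of Problem~\ref{P3}, and \eqref{strict} shows that they coincide.
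\end{proof}

\section{Periodic media in three dimensions}\label{S5}

Here, we construct a cell solution whose streamlines wind around a tube, and we show that the tube survives perturbations.

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $(y_1,\varrho,\vartheta)$ be cylindrical coordinates around the first axis, and let $\varsigma=\vartheta-2\pi y_1$. Take $f\in C_c^\infty(0,\frac12)$ equal to $1$ on an open interval $I_0$. For small $\kappa>0$, let $u=y_1+\kappa f(\varrho)\sin\varsigma$ for $\varrho<\frac12$, and extend $u-y_1$ periodically, by zero outside the translated cylinders. The flow of $p=\nabla u$ is
\begin{gather*}
\dot y_1=1-2\pi\kappa f\cos\varsigma>0,\qquad\dot\varrho=\kappa f'\sin\varsigma,\qquad\dot\vartheta=\kappa f\varrho^{-2}\cos\varsigma,\\
\dot\varsigma=-2\pi+\kappa f(\varrho^{-2}+4\pi^2)\cos\varsigma<0 .
\end{gather*}
The slope $d\varrho/d\varsigma$ is odd and $2\pi$-periodic in $\varsigma$. Hence, along each orbit, $\varrho$ is an even function of $\varsigma$, and therefore a $2\pi$-periodic one. Its value $I$ at $\varsigma=0$ is a smooth first integral. The measure $2\pi I|\dot\varsigma|^{-1}dy_1\,dI\,d\varsigma$ is invariant, and it equals Lebesgue measure near $\varrho=0$ and near $\varrho=\frac12$. Thus, it extends to a smooth positive periodic density $\mu$ with $\div(\mu p)=0$. Consequently, $p$ solves the cell problem for $V_*=\ln\mu-\frac12|p|^2$ and $\Lambda=e_1$.

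The return map from $\{y_1=0\}$ to $\{y_1=1\}$ preserves the area form $\mu p_1\,dy_2\,dy_3$ and each closed curve $\{I=c\}$. In action-angle variables, it therefore rotates this curve by an angle $\varpi(c)$ that depends smoothly on $c$. For small $c$, we have $\varpi(c)=0$. For $c\in I_0$, the radius is constant along the orbit, and the time average of $\cos\varsigma$ is positive because $|\dot\varsigma|$ is smaller where $\cos\varsigma>0$. Thus, $\varpi(c)>0$ there. Hence, $\varpi'\neq0$ on some annulus.

We now use Moser's twist theorem \cite{Mo}: a map that is close enough in $C^\infty$ to a smooth twist map of an annulus, and for which every closed curve encircling the annulus meets its image, has an invariant closed curve encircling the annulus. By the implicit function theorem, the periodic cell solution depends continuously, in $C^\infty$, on $(V,P)$. For $(V,P)$ near $(V_*,e_1)$, the return map is thus close to the one above. It preserves a positive area form on the plane, so it has the intersection property. We obtain an invariant closed curve and, hence, an invariant disc. The streamlines through this disc fill a tube that is invariant under translation by $e_1$ and has bounded cross sections.

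The map $(V,P)\mapsto\av j$ is continuous. By Corollary~\ref{cell}(c) and invariance of domain, it is open in $P$. Therefore, $b_0=\av j/\av\mu$ is not parallel to $e_1$ on a nonempty open subset of this neighborhood of $(V_*,e_1)$. For these data, $p_\epsilon(x)=p(x/\epsilon)$ and $m_\epsilon(x)=\tm(x/\epsilon)$. The agents that start in the rescaled tubes have a fixed positive mass and never leave those tubes. Each limit point of $(\Pi_\epsilon)_\epsilon$ gives at least that mass to paths whose last two coordinates are constant. Such paths do not solve \eqref{char}.
\end{proof}

\section{The cell problem}\label{S6}

In this section, we fix $\delta>0$, $x\in\Tt^d$, and $\Lambda\neq0$, and we write $U=V(x,\cdot)+W$. Our goal is Theorem~\ref{main}(i).

\subsection{Local changes of the medium}

Fix $R\in\mathbb N$, and let $\mathcal I=\{(n,k):|n|_\infty\leq R+2\}$. Split $\omega=(\xi,\omega')$, where $\xi=(\omega_\iota)_{\iota\in\mathcal I}$, and let $\nu$ be the law of $\xi$. For a bounded sequence $\zeta=(\zeta_\iota)_{\iota\in\mathcal I}$, let $\psi_\zeta=\sum\zeta_\iota\phi_\iota$. By Lemma~\ref{expansion}, each $h\in C_c^\infty(B_{R+1})$ equals $\psi_{c(h)}$.

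With $\omega'$ fixed, the potential $U_\xi$ is an affine function of $\xi$. We extend it to the compact set $K=[-2,2]^{\mathcal I}$. The map $\xi\mapsto\psi_\xi\in C^{10}$ is continuous for the product topology of $K$ and Lipschitz for the supremum norm. Neighborhoods in $K$ always refer to the product topology.

The solution of Problem~\ref{P2} is defined only almost surely, and we have no uniform upper bound for $A$. The next proposition provides the stability that we need.

\begin{proposition}\label{family}
For a.e.\ $\omega'$, there are fields $p_\xi=\nabla u_\xi\in\mathcal X$, $\xi\in K$, with $\div\cA(p_\xi,U_\xi)=0$ in $\Rr^d$ and $p_\xi=p(\cdot,(\xi,\omega'))$ for $\nu$-a.e.\ $\xi$. Moreover, the following holds for all $\xi,\xi'\in K$.
\begin{enumerate}
\item[(a)] We have $|p_\xi(y)|\leq C(1+|y|)$ and, on each ball $B$, $\|p_{\xi'}-p_\xi\|_{C^9(B)}\leq C_B\|\psi_{\xi'}-\psi_\xi\|_{C^{10}}$.
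\item[(b)] If $\varphi\in C_c^1$, if $F\in L^2$ has compact support, and if $\div\cA(p_\xi+\nabla\varphi,U_{\xi'})=\div F$, then
\[
\|p_{\xi'}-p_\xi-\nabla\varphi\|_{L^2(\Rr^d)}\leq C\|F\|_{L^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p^N_\xi$ be the periodic solutions with average $\Lambda$ for the periodized potentials $U_\xi^N$. By Corollary~\ref{cell}(b) and Fubini's theorem, there is a subsequence along which, for a.e.\ $\omega'$, we have $p^N_\xi\to p(\cdot,(\xi,\omega'))$ for $\nu$-a.e.\ $\xi$. Fix such an $\omega'$, and one such point $\xi_*$ for which the limit density grows polynomially.

Given $\varphi\in C_c^1$ and large $N$, set $q=p^N_\xi+\nabla\varphi$ and $F^N=\cA(q,U^N_{\xi'})-\cA(p^N_\xi,U^N_\xi)$ in the period cell centered at $0$. The support of $F^N$ lies in a compact set independent of $N$. Let
\[
E=\big(\cA(p^N_{\xi'},0)-\cA(q,0)\big)\cdot(p^N_{\xi'}-q)\geq|p^N_{\xi'}-q|^2 .
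\]
Testing the equations for $p^N_\xi$ and $p^N_{\xi'}$ with the potential of $p^N_{\xi'}-q$ gives $\int e^{U^N_{\xi'}}E=-\int F^N\cdot(p^N_{\xi'}-q)$. Hence,
\begin{equation}\label{stab}
\int|p^N_{\xi'}-q|^2\leq\int E\leq C\|F^N\|_{L^2}^2,
\end{equation}
where the integrals are over the period cell. Here, $F^N$ may be replaced by any compactly supported field with the same divergence. Moreover, by convexity,
\begin{equation}\label{bregman}
e^{|p^N_{\xi'}|^2/2}\leq e^{|q|^2/2}+|\cA(q,0)|^2+2E .
\end{equation}

First, take $\varphi=0$ and $\xi=\xi_*$. Then, \eqref{stab}, \eqref{bregman}, and Proposition~\ref{local} bound $p^N_{\xi'}$ in $C^{9,1/2}(B)$ for each ball $B$, uniformly in $N$ and $\xi'$. Next, take $\varphi=0$ and any $\xi$. The difference of the potentials of $p^N_{\xi'}$ and $p^N_\xi$ solves a linear elliptic equation, so \eqref{stab} and Schauder's estimates give the Lipschitz bound in (a) for the fields $p^N_\xi$. By the Arzel\`a--Ascoli theorem, along a further subsequence, $p^N_\xi\to p_\xi$ in $\mathcal X$, uniformly in $\xi\in K$. Passing to the limit in \eqref{bregman} with $\xi=\xi_*$ shows that $\int_{B_2+y}\mu_{\xi'}$ grows polynomially in $y$, uniformly in $\xi'$. Proposition~\ref{local} then gives the growth bound in (a).

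Finally, in the situation of (b), $F^N$ converges uniformly to a field $F^\infty$ with $\div F^\infty=\div F$. Use \eqref{stab} with $F+F^N-F^\infty$ in place of $F^N$, and let $N\to\infty$.
\end{proof}

From now on, $\omega'$ is as in Proposition~\ref{family}.

\begin{corollary}\label{variation}
Let $\xi_0\in[-1,1]^{\mathcal I}$, and let $O'\Subset O$ be bounded open sets. Suppose that $\zeta$ is a bounded sequence, $\varphi\in C_c^5$, $F\in L^2$ has compact support, and
\[
\div(A\nabla\varphi+\psi_\zeta j)=\div F,
\]
where $A$ and $j$ correspond to $\xi_0$. Then, as $t\to0$ and $\xi\to\xi_0$ in $[-1,1]^{\mathcal I}$,
\[
\limsup\Big\|\frac{p_{\xi+t\zeta}-p_\xi}t-\nabla\varphi\Big\|_{C^3(\overline{O'})}\leq C\big(\|F\|_{L^2}+\|F\|_{C^4(O)}\big).
\]
The constant does not depend on $(\zeta,\varphi,F)$, and the limit is uniform when $(\zeta,\varphi,F)$ ranges over a bounded subset of a finite-dimensional space.
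\end{corollary}

\begin{proof}
By Taylor's formula and Proposition~\ref{family}(a),
\[
\cA(p_\xi+t\nabla\varphi,U_{\xi+t\zeta})-\cA(p_\xi,U_\xi)=t(A\nabla\varphi+\psi_\zeta j)+o(t)\quad\text{in }C^4,
\]
with supports in a fixed compact set. Let $w=u_{\xi+t\zeta}-u_\xi-t\varphi$. Proposition~\ref{family}(b) gives $\|\nabla w\|_{L^2}\leq C|t|\|F\|_{L^2}+o(t)$. Moreover, $\div(\bar A\nabla w)=-\div(tF+o(t))$ for a matrix $\bar A$ that tends to $A$ in $C^4(O)$. The interior Schauder estimate completes the proof.
\end{proof}

\subsection{Non-degeneracy of the streamlines}

We first introduce \emph{flow coordinates}. Let $p=\nabla u$ be one of the fields $p_\xi$, and let $p(y_0)\neq0$. Let $\sigma:\Rr^{d-1}\to y_0+p(y_0)^\perp$ be an affine bijection with $\sigma(0)=y_0$. For $a>0$, let $\Theta(t,z)$ be the point on the streamline through $\sigma(z)$ at which
\[
u=u(y_0)+a(t+4).
\]
We take $a$ small, and then the linear part of $\sigma$ small. Then, $\Theta$ is a $C^9$ diffeomorphism on a neighborhood of $\overline{Q_5}$, and $\sigma(z)$ has coordinates $(t,z)$ with $|t+4|<\frac12$ for $z\in[-5,5]^{d-1}$.

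Let $\cJ=|\det D\Theta|$. Because $\nabla t=p/a$ and $p\cdot\nabla z_i=0$, the change of variables formula gives
\begin{equation}\label{coords}
\cJ\div(A\nabla\varphi+hj)=L\varphi+\kappa\,\partial_th,\qquad L\varphi=\partial_t(\alpha\,\partial_t\varphi)+\div_z(G\nabla_z\varphi),
\end{equation}
where
\[
\kappa=\cJ\mu|p|^2/a,\qquad\alpha=\cJ A\nabla t\cdot\nabla t,\qquad G_{il}=\cJ\mu\,\nabla z_i\cdot\nabla z_l .
\]
The operator $L$ is elliptic. Since $\div j=0$, the function $\kappa>0$ depends only on $z$.

\begin{definition}
A nontrivial compact segment $\gamma$ of a streamline is \emph{degenerate} if there is a $C^9$ function $v$ near $\gamma$ such that $p\cdot\nabla v=0$ near $\gamma$, the pair $(\nabla v,D^2v)$ vanishes nowhere on $\gamma$, and $\div(\mu\nabla v)=0$ on $\gamma$.
\end{definition}

For $v=v(z)$, we have $\cJ\div(\mu\nabla v)=G:D_z^2v+\div_zG\cdot\nabla_zv$. Taking for $v$ a polynomial of degree at most two, we see that if $\Theta([-1,1]\times\{0\})$ is not degenerate, then
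\begin{equation}\label{span}
\text{the pairs }(G,\div_zG)(t,0),\ |t|<1,\text{ span }\operatorname{Sym}_{d-1}\times\Rr^{d-1}.
\end{equation}

\begin{proposition}\label{nondeg}
For $\nu$-a.e.\ $\xi$, the field $p_\xi$ has no degenerate segment contained in $B_{R+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finitely many parameters.}
Let $\{Y_s(y):0\leq s\leq s_0\}$ be degenerate, and set $q=\nabla v(Y_s)$ and $M=D^2v(Y_s)$. Differentiating $p\cdot\nabla v=0$ twice, we get
\begin{equation}\label{jets}
\dot q=-Dp\,q,\qquad\dot M=-Dp\,M-M\,Dp-(q\cdot\nabla)Dp .
\end{equation}
Likewise, $p\cdot\nabla\theta=-\div p$ gives $\frac d{ds}\nabla\theta=-Dp\nabla\theta-\nabla\div p$. Hence, the derivative of $\mu^{-1}\div(\mu\nabla v)=\operatorname{tr}M+\nabla\theta\cdot q$ along the segment equals $-2\cG$, where
\[
\cG=Dp:M+q\cdot\nabla\div p+\nabla\theta\cdot Dp\,q .
\]
Thus, $\cG=0$ on $[0,s_0]$. The initial data $\pi=(y,q(0),M(0))$ lie in a Euclidean space $\Rr^D$. For arbitrary $\xi$ and $\pi$, we define $\cG(s;\xi,\pi)$ by solving \eqref{jets}.

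Suppose that $(\xi_0,\pi_0)$, with $\xi_0\in[-1,1]^{\mathcal I}$, comes from a degenerate segment $\gamma\subset B_{R+1}$ of duration $s_0$. We show that it has a neighborhood in which the set $\{(\xi,\pi):\cG=0\text{ on }[0,s_0]\}$ has a $\nu$-null projection on the variable $\xi$. This suffices, because $s_0$ may be taken rational and $K\times\Rr^D$ is second countable.

\emph{Step 2: variations of $\cG$.}
Use flow coordinates for $\xi_0$ at the initial point of $\gamma$, so small that $\Theta([-4,5]\times\{0\})\subset\gamma$, that $\Theta(\overline{Q_5})\subset B_{R+1}$, and that $v=v(z)$ there. We may assume $v(0)=0$. By \eqref{jets}, either $q$ never vanishes or $q\equiv0$. For $\beta\in C_c^\infty(-1,1)$ and small $\varrho>0$, set
\[
\varphi=\beta(t)v(z)^3\chi_0(z/\varrho)\ \text{ in the first case},\qquad\varphi=\beta(t)v(z)\chi_0(z/\varrho)\ \text{ in the second}.
\]
Here, $\chi_0$ is a cutoff supported in the unit ball and equal to $1$ near $0$. In both cases, $\varphi=O(|z|^2)$, and $\|\varphi\|_{C^2}$ is bounded independently of $\varrho$. Let $\vartheta$ solve
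\[
j\cdot\nabla\vartheta=-\div(\mu\nabla\varphi),\qquad\vartheta=0\ \text{ for }t\leq-1 .
\]
Let $\eta(t)$ be smooth, equal to $1$ for $t\leq2$ and to $0$ for $t\geq3$, and set $h=\eta\vartheta-p\cdot\nabla\varphi\in C_c^7$. Then,
\begin{equation}\label{error}
\div(A\nabla\varphi+hj)=\div(\mu\nabla\varphi+\eta\vartheta j)=\vartheta\,j\cdot\nabla\eta .
\end{equation}

We compute the derivative of $\cG$ when $(p,U)$ varies in the direction $(\nabla\varphi,h)$ and $\pi=\pi_0$. We denote such derivatives by primes and work on the part $t\leq1$ of $\gamma$, where $\theta'=\vartheta$. The streamline does not move, because $\nabla\varphi=0$ on it. In both cases, $D^2\varphi\,q=0$ on $\gamma$, so $q'=0$.

In the first case, on $\gamma$, we have $D^2\varphi=0$ and $D^3\varphi=6\beta\,q\otimes q\otimes q$. Thus, $M'$ and $\nabla\vartheta$ solve linear ordinary differential equations with zero initial data and source terms $O(|\beta|)$, and
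\[
\cG'=6\beta|q|^4+Dp:M'+\nabla\vartheta\cdot Dp\,q=6\beta|q|^4+O(\|\beta\|_{L^1}).
\]
In the second case, $D^2\varphi=\beta M$ on $\gamma$, and $M\neq0$. In the same way,
\[
\cG'=\beta|M|^2+Dp:M'=\beta|M|^2+O(\|\beta\|_{L^1}).
\]
Neither expression depends on $\varrho$. Choose distinct $t_1,\dots,t_{D+1}\in(-1,1)$, and let $s_1,\dots,s_{D+1}$ be the corresponding times on $\gamma$. Choose $\beta_b$ with small $L^1$ norm, equal to $1$ at $t_b$ and to $0$ at the other points $t_{b'}$. Let $(\varphi_b,h_b)$ be the resulting pairs, and set $\vec\cG=(\cG(s_b))_{b=1}^{D+1}$. The matrix $\mathcal M$ of the derivatives of $\vec\cG$ in the directions $(\nabla\varphi_b,h_b)$ is close to a fixed invertible diagonal matrix. Hence, it is invertible.

\emph{Step 3: realization of the variations.}
The right-hand side of \eqref{error} is bounded independently of $\varrho$, has zero integral, and is supported in $\{2\leq t\leq3,\ |z|\leq\varrho\}$. Its $L^2$ norm is $O(\varrho^{(d-1)/2})=O(\varrho)$. Solving a Neumann problem in $\Theta((2,3)\times(-1,1)^{d-1})$, we write it as the divergence of a field that vanishes outside this set and has $L^2$ norm $O(\varrho)$. By mollification and Lemma~\ref{expansion}, there are finitely supported sequences $\zeta_b$ with $\|\psi_{\zeta_b}-h_b\|_{C^4}\leq\varrho$. Therefore, with $O=\Theta((-5,2)\times(-1,1)^{d-1})$,
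\[
\div(A\nabla\varphi_b+\psi_{\zeta_b}j)=\div F_b,\qquad\|F_b\|_{L^2}+\|F_b\|_{C^4(O)}\leq C\varrho .
\]
Let $O'\Subset O$ be a neighborhood of $\Theta([-4,1]\times\{0\})$. Near the base point, $\vec\cG$ is a $C^1$ function of $(p,U,\pi)\in C^3(\overline{O'})\times C^3(\overline{O'})\times\Rr^D$. By Corollary~\ref{variation}, as $(\xi,\pi,\tau)\to(\xi_0,\pi_0,0)$,
\[
\vec\cG\Big(\xi+\sum_b\tau_b\zeta_b,\pi\Big)-\vec\cG(\xi,\pi)=\mathcal M\tau+O(\varrho|\tau|)+o(|\tau|),
\]
where the constant in $O(\cdot)$ does not depend on $\varrho$. Fix $\varrho$ small. The left-hand side then has norm at least $c|\tau|$ near $(\xi_0,\pi_0,0)$. In particular, the $\zeta_b$ are linearly independent.

Consider two zeros $(\xi,\pi)$ and $(\xi',\pi')$ of $\vec\cG$ near $(\xi_0,\pi_0)$ with $\xi'-\xi=\sum\tau_b\zeta_b$. Since $\vec\cG$ is Lipschitz in $\pi$, we have $|\tau|\leq C|\pi-\pi'|$. Thus, each $(D+1)$-dimensional affine space parallel to the $\zeta_b$ meets the projection of the zero set in a Lipschitz image of a subset of $\Rr^D$, which is a null set. Any finitely many coordinates of $\xi$ have a density and are independent of the others. Hence, Fubini's theorem completes the proof.
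\end{proof}

\subsection{Invisible perturbations}

We now solve \eqref{invisible} exactly, with a smooth $h$. For a compactly supported $\varphi$, define
\begin{equation}\label{shift}
S[\varphi](z)=\frac1{\kappa(z)}\int G\nabla_z\varphi\,dt .
\end{equation}
Along the flow of $p+\tau\nabla\varphi$, we have $dz/dt=\tau\kappa^{-1}G\nabla_z\varphi+o(\tau)$. Hence, $S[\varphi]$ is the first-order transversal displacement of the streamlines that cross the box.

\begin{proposition}\label{switch}
Suppose that $p_{\xi_0}$ has no degenerate segment in $B_{R+1}$, that $y_0\in B_R$, and that $p_{\xi_0}(y_0)\neq0$. There are a neighborhood $\cN$ of $\xi_0$, and $a$ and $\sigma$ independent of $\xi$, that define flow coordinates $\Theta_\xi$ for all $\xi\in\cN$. Moreover, for $i=1,\dots,d-1$, there are $\varphi^i_\xi\in C_c^9$ and $h^i_\xi\in C_c^\infty$, supported in $\Theta_\xi(\overline{Q_2})\subset B_{R+1}$, with the following properties.
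\begin{enumerate}
\item[(a)] $\div(A_\xi\nabla\varphi_\xi^i+h_\xi^ij_\xi)=0$.
\item[(b)] For every $s$, the function $h_\xi^i$ is bounded in $C^s$, and $\|h^i_\xi-h^i_{\xi'}\|_{C^s}\leq C_s\|\psi_\xi-\psi_{\xi'}\|_{C^{10}}$.
\item[(c)] The fields $S^i=S[\varphi^i_\xi]$ are bounded in $C^1$, depend continuously on $\xi$, and form a basis of $\Rr^{d-1}$ at each $z\in[-\frac12,\frac12]^{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition \eqref{span} is open and invariant under rescaling of $z$. After shrinking $\sigma$ and choosing $\cN$, it holds at every $z\in[-3,3]^{d-1}$, uniformly in $\xi\in\cN$. In this proof, ``Lipschitz'' refers to the distance $\|\psi_\xi-\psi_{\xi'}\|_{C^{10}}$. By Proposition~\ref{family}(a), $\Theta_\xi$ is bounded and Lipschitz with values in $C^8$, and so are $\alpha$, $G$, and $\kappa$ with values in $C^7$. We work in the coordinates $(t,z)$, where (a) reads $L\varphi+\kappa\partial_th=0$.

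\emph{Step 1: an algebraic right inverse.}
This step follows Gromov's method for underdetermined systems \cite[\S2.3.8]{Gr}; see \cite{CL} for its use in control theory. Let $\beta(t)$ be smooth, positive on $(-1,1)$, and zero elsewhere, and write $\mathsf g=(G,\div_zG)$. By \eqref{span}, the matrix $\mathsf G(z)=\int\beta\,\mathsf g\otimes\mathsf g\,dt$ is invertible on $\operatorname{Sym}_{d-1}\times\Rr^{d-1}$. The functions $k_l=\beta\,\mathsf g\cdot\mathsf G^{-1}(0,-e_l)$ are bounded and Lipschitz with values in $C^6$, and they satisfy
\[
\int k_lG\,dt=0,\qquad\int k_l\div_zG\,dt=-e_l .
\]
For a vector field $Z(z)$, the function $\varphi=\sum_lk_lZ_l$ therefore satisfies
\begin{equation}\label{algebraic}
\int G\nabla_z\varphi\,dt=\div_z\int\varphi G\,dt-\int\varphi\div_zG\,dt=Z .
\end{equation}
Let $f\in C^3$ have zero integral and support in $\overline{Q_\varrho}$, where $1\leq\varrho\leq2$. By successive integration in each variable, we find $Z$, linear in $f$ and supported in $[-\varrho,\varrho]^{d-1}$, with $\div Z=\int f\,dt$ and $\|Z\|_{C^3}\leq C\|f\|_{C^3}$. Set
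\begin{equation}\label{rightinv}
\varphi=\sum_lk_lZ_l,\qquad h=\frac1\kappa\int_{-3}^t(f-L\varphi)\,dt' .
\end{equation}
By \eqref{algebraic}, $\int(f-L\varphi)\,dt=0$ for each $z$. Hence, $\varphi$ and $h$ are supported in $\overline{Q_\varrho}$, and
\[
L\varphi+\kappa\partial_th=f,\qquad\|\varphi\|_{C^3}+\|h\|_{C^1}\leq C\|f\|_{C^3}.
\]

Because $d-1\geq2$, there is a smooth divergence-free field $Z^i$, supported in $[-1,1]^{d-1}$, that equals $e_i$ on $[-\frac12,\frac12]^{d-1}$. Formula \eqref{rightinv} with $f_0=0$ and $Z=Z^i$ gives a pair $(\varphi_0,h_0)$, supported in $\overline{Q_1}$, such that
\[
L\varphi_0+\kappa\partial_th_0=0,\qquad\kappa S[\varphi_0]=Z^i .
\]
This pair has the required properties, except that $h_0$ is not smooth.

\emph{Step 2: one smoothing step.}
Let $\varrho_\ell=2-2^{-\ell}$, and let $\mathcal C_\ell$ be the space of $C^1$ functions supported in $\overline{Q_{\varrho_\ell}}$. Let $\lambda$ be large, and let $\eta_\ell$ be a mollifier at scale $\lambda^{-\ell-1}$. Until further notice, constants do not depend on $\lambda$ or $\ell$. Given $h_\ell\in\mathcal C_\ell$, we mollify it in the original variables:
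\[
\tilde h_\ell=\big(\eta_\ell*(h_\ell\circ\Theta^{-1})\big)\circ\Theta .
\]
This function is supported in the cube of radius $\varrho_\ell+2^{-\ell-3}$, and
\begin{equation}\label{moll}
\|\tilde h_\ell\|_{C^1}\leq C\|h_\ell\|_{C^1},\qquad\|h_\ell-\tilde h_\ell\|_{C^0}\leq C\lambda^{-\ell-1}\|h_\ell\|_{C^1}.
\end{equation}
Let $w_\ell\in H^1_0(Q_3)$ solve $Lw_\ell=\partial_t(\kappa(h_\ell-\tilde h_\ell))$. Then, $\|w_\ell\|_{H^1}\leq C\lambda^{-\ell-1}\|h_\ell\|_{C^1}$. Let $\chi_\ell$ be a cutoff supported in $Q_{\varrho_{\ell+1}}$, equal to $1$ on the cube of radius $\varrho_\ell+2^{-\ell-2}$, with $\|\chi_\ell\|_{C^5}\leq C2^{5\ell}$. Set
\[
f_{\ell+1}=\chi_\ell Lw_\ell-L(\chi_\ell w_\ell).
\]
Since $\chi_\ell Lw_\ell=Lw_\ell=\partial_t(\kappa(h_\ell-\tilde h_\ell))$, the function $f_{\ell+1}$ has zero integral. It involves only $w_\ell$ and $\nabla w_\ell$ on the support of $\nabla\chi_\ell$. Within distance $2^{-\ell-3}$ of that support, $Lw_\ell=0$. Hence, interior elliptic estimates give
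\[
\|f_{\ell+1}\|_{C^3}\leq C^{\ell+1}\|w_\ell\|_{H^1}.
\]
This gain of regularity compensates for the derivatives lost in Step~1. Let $(\varphi_{\ell+1},h_{\ell+1})$ be given by \eqref{rightinv} with $f=f_{\ell+1}$. We have defined a linear map $T_\ell:\mathcal C_\ell\to\mathcal C_{\ell+1}$, $h_\ell\mapsto h_{\ell+1}$, with
\begin{equation}\label{Tbound}
\|T_\ell\|\leq(C_0/\lambda)^{\ell+1}.
\end{equation}

The operator $T_\ell$ is also Lipschitz in $\xi$, with constant at most $C_\lambda^{\ell+1}$. Indeed, the mollification has the kernel $\eta_\ell(\Theta(t,z)-\Theta(t',z'))\cJ(t',z')$, whose Lipschitz constant in $\xi$ is at most $C\lambda^{(d+1)(\ell+1)}$. The energy and interior estimates, applied to the difference of the functions $w_\ell$ for two values of $\xi$, cost a further factor $C^{\ell+1}$. The operators in Step~1 are Lipschitz in $\xi$, uniformly in $\ell$.

\emph{Step 3: summation.}
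Start from $(\varphi_0,h_0)$, and take $\lambda\geq2C_0$. By \eqref{Tbound},
\[
\|h_\ell\|_{C^1}\leq C(C_0/\lambda)^{\ell(\ell+1)/2}.
\]
Changing one factor at a time in $h_\ell=T_{\ell-1}\cdots T_0h_0$, we see that the Lipschitz constant of $\xi\mapsto h_\ell\in C^1$ is at most $C_\lambda^{\ell+1}2^{-\ell(\ell-1)/2}$, for a larger $C_\lambda$. Both bounds decay faster than any exponential in $\ell$. In the original variables,
\[
\tilde h_\ell(y)=\int\eta_\ell(y-\Theta(t,z))\,h_\ell(t,z)\,\cJ(t,z)\,dt\,dz .
\]
Each derivative in $y$, and the Lipschitz estimate in $\xi$, costs only a factor that is exponential in $\ell$. Hence, $h=\sum_\ell\tilde h_\ell$ is smooth in $y$ and satisfies (b).

The series $\varphi=\sum_\ell(\varphi_\ell+\chi_\ell w_\ell)$ converges in $H^1$ and is supported in $\overline{Q_2}$. By construction,
\[
L(\varphi_\ell+\chi_\ell w_\ell)+\kappa\partial_t\tilde h_\ell=f_\ell-f_{\ell+1}.
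\]
Summing over $\ell$ gives $L\varphi+\kappa\partial_th=f_0=0$, which is (a). By elliptic estimates in the original variables, $\varphi$ is bounded in $C^9$ and depends continuously on $\xi$.

Finally, \eqref{moll} and interpolation give $\|h-h_0\|_{C^{0,1/2}}\leq C\lambda^{-1/2}$, with $C$ independent of $\lambda$. The function $\varphi-\varphi_0$ has compact support in $Q_3$ and solves $L(\varphi-\varphi_0)=-\partial_t(\kappa(h-h_0))$. Thus, $\|\varphi-\varphi_0\|_{C^1}\leq C\lambda^{-1/2}$, and $\kappa S[\varphi]=Z^i+O(\lambda^{-1/2})$. Fixing $\lambda$ large yields (c).
\end{proof}

\subsection{Ergodicity}

We use the following consequence of \cite[Theorem~1.1]{NV} and unique continuation. If $u$ is a nonconstant solution of $\div(\mu\nabla u)=0$ in $\Rr^d$, with $\mu$ positive and locally Lipschitz, then $\{\nabla u=0\}$ has locally finite $(d-2)$-dimensional Hausdorff measure. Since $\av p=\Lambda\neq0$, the ergodic theorem shows that $p\not\equiv0$ almost surely. Hence,
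\begin{equation}\label{connected}
\text{almost surely, the open set }\{p\neq0\}\text{ is connected and has full measure.}
\end{equation}

The flow $Y_s$ preserves $\tm\,dy$ and commutes with lattice translations. It therefore defines a flow on the quotient of $\Rr^d\times\Omega$ by the maps $(y,\omega)\mapsto(y-n,\tau_n\omega)$, which preserves the probability measure $f\mapsto\av{\tm f}$.

\begin{proposition}\label{ergodic}
This measure-preserving flow is ergodic.
\end{proposition}

\begin{proof}
Consider $f(y,\omega)=\sum_nf_1(y-n)f_2(\tau_n\omega)$, where $f_1\in C_c^\infty(\Rr^d)$ and $f_2$ is a smooth function of finitely many coordinates. Such functions span a dense subspace of $L^1$. By Birkhoff's theorem, the forward and backward averages
\[
g_T^\pm(y,\omega)=\frac1T\int_0^Tf(Y_{\pm s}(y),\omega)\,ds
\]
converge almost everywhere to the same bounded invariant function $g$. It suffices to show that $g$ is constant.

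Fix $R$ and a typical $\omega'$. Take $(\xi_0,y_0)$ as in Proposition~\ref{switch}, with $\xi_0\in[-1,1]^{\mathcal I}$. We may assume that $\cN$ is open and defined by conditions on finitely many coordinates. Let $\Sigma=(-\frac12,\frac12)^{d-1}$. We regard $g_T^\pm$ as functions of $(z,\xi)\in\Sigma\times\cN$, by starting the flow of $p_\xi$ at $\sigma(z)$. By Proposition~\ref{family}(a), for each $T$ they are Lipschitz in $z$ and, for the supremum norm, in $\xi$. Moving the starting point along a streamline for a bounded time changes a time average by $O(1/T)$. Hence, by Fubini's theorem, $g_T^\pm$ converge for a.e.\ $(z,\xi)$ to a common limit $\Gamma(z,\xi)$, which is the value of $g$ on the streamline through $\sigma(z)$.

\emph{Step 1: integration by parts in $\xi$.}
Fix $i$, omit it from the notation, and let $\zeta(\xi)=c(h_\xi)$, so that $\psi_{\zeta(\xi)}=h_\xi$. By Lemma~\ref{expansion} and Proposition~\ref{switch}(b),
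\begin{equation}\label{summable}
|\zeta_\iota|+|\partial_\iota\zeta_\iota|\leq C(1+|k|)^{-d-1},\qquad\iota=(n,k)\in\mathcal I .
\end{equation}
Let $\cD$ denote the derivative at $\xi$ in the direction $\zeta(\xi)$. Let $F$ be a Borel function of $\xi$ that is Lipschitz for the supremum norm. By Rademacher's theorem, at $\nu$-a.e.\ point, $F$ is differentiable in every finite set of coordinates. Truncating $\zeta$ and using the Lipschitz bound, we get $\cD F=\sum_\iota\zeta_\iota\partial_\iota F$ almost everywhere.

Let $\Phi(z,\xi)=\Phi_1(z)\Phi_2(\xi)$, where $\Phi_1\in C_c^1(\Sigma)$ and $\Phi_2$ is a smooth function of finitely many coordinates supported in $\cN$. Since $\rho$ is Lipschitz on $\Rr$, integrating by parts in each coordinate produces no boundary terms, and
\begin{equation}\label{ibp}
\int\Phi\,\cD F\,d\nu=\int F\,\cD^*\Phi\,d\nu,\qquad\cD^*\Phi=-\sum_{\iota\in\mathcal I}\Big(\partial_\iota(\Phi\zeta_\iota)+\Phi\zeta_\iota\frac{\rho'}\rho(\xi_\iota)\Big).
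\end{equation}
By \eqref{summable} and $\int|\rho'|<\infty$, this series converges in $L^1(dz\,d\nu)$.

\emph{Step 2: variation of the trajectories.}
By Proposition~\ref{switch}(a) and Corollary~\ref{variation} with zero right-hand side, $\cD p_\xi=\nabla\varphi_\xi$ in $C^3_{\rm loc}(\Rr^d)$. The support of $\varphi_\xi$ lies in the slab $\{2a\leq u_\xi-u_\xi(y_0)\leq6a\}$, and $u_\xi$ increases along streamlines. Write $Y_s=Y_s(\sigma(z))$. The backward trajectory never meets the slab, so
\begin{equation}\label{past}
\cD Y_s=0\qquad\text{for }s\leq0 .
\end{equation}
The forward trajectory reaches $t=3$ before a time $s_1$ that is uniform in $(z,\xi)$, and it never returns to the slab. By the observation following \eqref{shift}, when it reaches $t=3$, both $\cD Y_s$ and $(S\cdot\nabla_z)Y_s$ have $z$-component $S(z)$. Their difference is thus parallel to $p_\xi$. From then on, both vectors solve the homogeneous linearized equation of the flow, and so does $p_\xi(Y_s)$. Therefore,
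\begin{equation}\label{future}
(\cD-S\cdot\nabla_z)Y_s=\varkappa\,p_\xi(Y_s)\qquad\text{for }s\geq s_1,
\end{equation}
where $\varkappa=\varkappa(z,\xi)$ is bounded.

\emph{Step 3: variation of the averages.}
The function $f(y,\cdot)$ depends on $\xi$ only for $y$ in some ball $B$. Thus, $|\cD f|\leq C\mathbf 1_B$. Let $e_T^\pm$ be the fraction of the times $s\in[0,T]$ for which $Y_{\pm s}\in B$. We use \eqref{past}, \eqref{future}, and the fact that $p_\xi\cdot\nabla f$ is the derivative of the bounded function $f$ along the trajectory. This gives
\begin{equation}\label{small}
|\cD g_T^-|\leq Ce_T^-,\qquad|(\cD-S\cdot\nabla_z)g_T^+|\leq Ce_T^++\frac CT .
\end{equation}
Because $\frac d{ds}u_\xi(Y_s)=|p_\xi(Y_s)|^2$, any trajectory spends a time at most $\eta^{-2}\operatorname{osc}_Bu_\xi$ in $B\cap\{|p_\xi|>\eta\}$. Because the flow preserves $\mu_\xi\,dy$, it follows that, for each ball $B'$ of starting points,
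\[
\limsup_{T\to\infty}\int_{B'}e_T^\pm\,\mu_\xi\,dy\leq\int_{B\cap\{|p_\xi|\leq\eta\}}\mu_\xi\,dy .
\]
By \eqref{connected}, for a.e.\ $\xi$, the right-hand side tends to $0$ with $\eta$. Passing to starting points $\sigma(z)$ as before, and using $0\leq e_T^\pm\leq1$, we obtain $e_T^\pm\to0$ in $L^1(\Sigma\times\cN,dz\,d\nu)$.

\emph{Step 4: conclusion.}
Multiply $\cD g_T^-$ and $(\cD-S\cdot\nabla_z)g_T^+$ by $\Phi$, integrate by parts using \eqref{ibp}, and let $T\to\infty$. By \eqref{small} and dominated convergence,
\[
\iint\Gamma\,\cD^*\Phi\,dz\,d\nu=0,\qquad\iint\Gamma\big(\cD^*\Phi+\div_z(\Phi S)\big)\,dz\,d\nu=0 .
\]
Subtract these identities, and let $\Phi_1$ range over a countable dense set. For $\nu$-a.e.\ $\xi\in\cN$, we get
\[
\int\Gamma\div_z(\Phi_1S^i)\,dz=0\qquad\text{for all }\Phi_1\in C_c^1(\Sigma)\text{ and }i=1,\dots,d-1 .
\]
By Proposition~\ref{switch}(c), every $C^1_c$ vector field on $\Sigma$ is a sum of fields of the form $\Phi_1S^i$. Hence, $\Gamma(\cdot,\xi)$ is constant a.e.\ in $\Sigma$. Consequently, for a.e.\ $\xi\in\cN$, the function $g$ is constant a.e.\ in a ball around $y_0$ that does not depend on $\xi$.

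Countably many such products of a neighborhood and a ball cover all the admissible pairs $(\xi_0,y_0)$. By Proposition~\ref{nondeg} and Fubini's theorem, almost surely, $g(\cdot,\omega)$ is a.e.\ constant near each point of $B_R\cap\{p\neq0\}$. Since $R$ is arbitrary, \eqref{connected} shows that $g(\cdot,\omega)$ is a.e.\ equal to a constant $g_0(\omega)$. This constant is invariant under every $\tau_n$. As $\Pp$ is a product measure, it is deterministic.
\end{proof}

\section{Homogenization of the trajectories}\label{S7}

We now pass from the cell flow to the trajectories of Problem~\ref{P1}.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Proposition~\ref{ergodic}, Birkhoff's theorem, and Corollary~\ref{cell}(c). The convergence of $(u_\epsilon,m_\epsilon,\oH_\epsilon)$ is Corollary~\ref{cell}(d).

Fix a realization for which Proposition~\ref{limit} holds, and let $\mathbb E_\epsilon$ denote expectation under $\Pi_\epsilon$. Under $\Pi_\epsilon$, the process $X$ is stationary, and Proposition~\ref{torus} gives
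\begin{equation}\label{kinetic}
\mathbb E_\epsilon|\dot X_t|^2=\int m_\epsilon|p_\epsilon|^2dx\leq|P|^2 .
\end{equation}
Hence, $(\Pi_\epsilon)_\epsilon$ is tight. Let $\Pi$ be a limit point. Its time marginals equal $m_0$.

Take $b\in C(\Tt^d;\Rr^d)$ and $T>0$, and set
\[
\Delta_{\epsilon,T}=\frac1T\int_0^Tp_\epsilon(X_{\epsilon s})\,ds-b(X_0).
\]
Let $p$ be the two-scale solution, and let $Y_s$ be the flow of $p(x,\cdot,\omega)$. We claim that
\begin{equation}\label{block}
\lim_{\epsilon\to0}\mathbb E_\epsilon|\Delta_{\epsilon,T}|=e^{-\oH}\int_{\Tt^d}\Big\langle\mu\,\Big|\frac1T\int_0^Tp(x,Y_{-s},\omega)\,ds-b(x)\Big|\Big\rangle\,dx .
\end{equation}
First, truncate both absolute values at a level $M$. Up to $o(1)$, the left-hand side is then $e^{-\oH_\epsilon}$ times the $\bQ_\epsilon$-expectation of
\[
\int_\Yd\mu(y)\min\Big\{M,\Big|\frac1T\int_0^Tp(Y_{-s}(y))\,ds-b(x)\Big|\Big\}\,dy .
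\]
This functional of $(x,\omega,p)$ is continuous at every field $p$ whose flow is complete. By Corollary~\ref{cell}(a), these fields have full measure in the limit. The functional is uniformly integrable by \eqref{ui}. Proposition~\ref{limit} thus gives the truncated identity. By \eqref{kinetic}, $\mathbb E_\epsilon|\Delta_{\epsilon,T}|^2\leq C$, so we may let $M\to\infty$. This proves \eqref{block}.

For a.e.\ $x$, the field $p(x,\cdot,\cdot)$ solves Problem~\ref{P2} with $\Lambda=P+\nabla u_0(x)$. If $\Lambda\neq0$, part (i) and the mean ergodic theorem show that the time average in \eqref{block} converges to $b_0(x)$ in $L^1(\mu\,dy\,d\Pp)$ as $T\to\infty$. If $\Lambda=0$, then $p=0$ and $b_0(x)=0$, so the same holds. The integrand in $x$ is bounded by $\av{\mu|p|}+\|b\|_\infty\av\mu$, which is integrable. Therefore,
\begin{equation}\label{double}
\lim_{T\to\infty}\lim_{\epsilon\to0}\mathbb E_\epsilon|\Delta_{\epsilon,T}|=\int m_0|b_0-b|\,dx .
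\end{equation}

For a path $X$, define $\mathcal E_t^b=|X_t-X_0+\int_0^tb(X_s)\,ds|$, where $X_t-X_0$ is computed from a continuous lift to $\Rr^d$. Divide $[0,t]$ into intervals of length $\epsilon T$ and one shorter interval. Stationarity, \eqref{kinetic}, and the uniform continuity of $b$ give
\[
\mathbb E_\epsilon\mathcal E_t^b\leq t\,\mathbb E_\epsilon|\Delta_{\epsilon,T}|+o(1)\qquad\text{as }\epsilon\to0 .
\]
The functional $\mathcal E_t^b$ is continuous and nonnegative. Hence, by \eqref{double}, $\mathbb E_\Pi\mathcal E_t^b\leq t\int m_0|b_0-b|\,dx$. Since the time marginals of $\Pi$ equal $m_0$, we deduce that
\[
\mathbb E_\Pi\mathcal E_t^{b_0}\leq2t\int m_0|b_0-b|\,dx .
\]
Let $b\to b_0$ in $L^1(m_0\,dx)$. Then, $\Pi$-a.e.\ path satisfies $X_t=X_0-\int_0^tb_0(X_s)\,ds$ for all rational $t$, and hence for all $t$. This is \eqref{char}.

Finally, if $V$ does not depend on $x$, then $u_0=0$, $m_0=1$, and $b_0=D_\Lambda\tH(P)$. In this case, $\Pi$ is uniquely determined, and the whole family $(\Pi_\epsilon)_\epsilon$ converges.
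\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} G.~Alberti and S.~M\"uller, A new approach to variational problems with multiple scales, \emph{Comm. Pure Appl. Math.} 54 (2001), 761--825.

\bibitem{BMW} A.~Bourgeat, A.~Mikeli\'c, and S.~Wright, Stochastic two-scale convergence in the mean and applications, \emph{J. Reine Angew. Math.} 456 (1994), 19--51.

\bibitem{BH1} M.~Briane and L.~Herv\'e, Asymptotics of ODE's flows everywhere or almost-everywhere in the torus: from rotation sets to homogenization of transport equations, arXiv:2101.08995.

\bibitem{BH2} M.~Briane and L.~Herv\'e, Specific properties of the ODE's flow in dimension two versus dimension three, arXiv:2111.02090.

\bibitem{CCCM} S.~Cacace, F.~Camilli, A.~Cesaroni, and C.~Marchi, An ergodic problem for mean field games: qualitative properties and numerical simulations, \emph{Minimax Theory Appl.} 3 (2018), 211--226.

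\bibitem{CDM} A.~Cesaroni, N.~Dirr, and C.~Marchi, Homogenization of a mean field game system in the small noise limit, \emph{SIAM J. Math. Anal.} 48 (2016), 2701--2729.

\bibitem{CL} J.-M.~Coron and P.~Lissy, Local null controllability of the three-dimensional Navier--Stokes system with a distributed control having two vanishing components, \emph{Invent. Math.} 198 (2014), 833--880.

\bibitem{DG} M.~Duerinckx and A.~Gloria, Stochastic homogenization of nonconvex unbounded integral functionals with convex growth, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1511--1584.

\bibitem{Ev} L.~C.~Evans, Some new PDE methods for weak KAM theory, \emph{Calc. Var. Partial Differential Equations} 17 (2003), 159--177.

\bibitem{FGY} R.~Ferreira, D.~Gomes, and X.~Yang, Two-scale homogenization of a stationary mean-field game, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), Paper No.~17.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

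\bibitem{Gi} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{Gr} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{HM} M.~Hairer and J.~C.~Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{Ho} E.~Hopf, Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung, \emph{Ber. Verh. S\"achs. Akad. Wiss. Leipzig} 91 (1939), 261--304.

\bibitem{HX} T.~Y.~Hou and X.~Xin, Homogenization of linear transport equations with oscillatory vector fields, \emph{SIAM J. Appl. Math.} 52 (1992), 34--45.

\bibitem{HMC} M.~Huang, R.~P.~Malham\'e, and P.~E.~Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--251.

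\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{KP} H.~Kesten and G.~C.~Papanicolaou, A limit theorem for turbulent diffusion, \emph{Comm. Math. Phys.} 65 (1979), 97--128.

\bibitem{KK} T.~Komorowski and G.~Krupa, On stationarity of Lagrangian observations of passive tracer velocity in a compressible environment, \emph{Ann. Appl. Probab.} 14 (2004), 1666--1697.

\bibitem{KPS} T.~Komorowski, S.~Peszat, and T.~Szarek, On ergodicity of some Markov processes, \emph{Ann. Probab.} 38 (2010), 1401--1443.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{LDBL} D.~R.~Lester, M.~Dentz, A.~Bandopadhyay, and T.~Le Borgne, Fluid deformation in isotropic Darcy flow, \emph{J. Fluid Mech.} 945 (2022).

\bibitem{LS} P.-L.~Lions and P.~E.~Souganidis, Homogenization of the backward-forward mean-field games systems in periodic environments, arXiv:1909.01250.

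\bibitem{Mi} G.~W.~Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Mo} J.~Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

\bibitem{NV} A.~Naber and D.~Valtorta, Volume estimates on the critical sets of solutions to elliptic PDEs, \emph{Comm. Pure Appl. Math.} 70 (2017), 1835--1897; arXiv:1403.4176.

\end{thebibliography}

\end{document}
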